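# The Eichelsbacher–Thäle Berry–Esseen bound by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Eichelsbacher–Thäle bound on the Kolmogorov distance between a Poisson functional and the normal law, with the original hypotheses and constants. The proof writes Stein's test function as a convex function minus the hinge $(w-x)^+$. It uses no quoted bounds on the Stein solution, no Skorohod integral, and no case analysis of the jump term. The only imported result is the chaos expansion, which is needed to state the theorem. The conclusion is slightly stronger than the original, because a sum of error terms is replaced by their maximum.

## 1. Introduction

### Setting

Let $\eta$ be a Poisson random measure with $\sigma$-finite control $\mu$. For a functional $G=G(\eta)$, put $D_zG=G(\eta+\delta_z)-G(\eta)$. We write $\langle p,q\rangle$ for the integral of $pq$ against the appropriate power of $\mu$.

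We use the chaos expansion in the following standard form [6, Theorems 1.3 and 3.3].

**(P1)** For square-integrable $G$, put $T_0G=\mathbb EG$ and $T_nG(z_1,\dots,z_n)=\mathbb E\,D_{z_1}\cdots D_{z_n}G$. Then $T_nG$ is a symmetric element of $L^2(\mu^n)$, and
$$G=\sum_{n\ge0}\frac1{n!}I_n(T_nG)\quad\text{in }L^2(\mathbb P).$$
For symmetric kernels, the multiple integrals satisfy $\mathbb E[I_m(p)I_n(q)]=\mathbf 1(m=n)\,n!\,\langle p,q\rangle$.

**(P2)** One writes $F\in\operatorname{dom}D$ if $\sum_n n\|T_nF\|^2/n!<\infty$. In that case $DF\in L^2(\mathbb P\otimes\mu)$, and $DF$ is computed term by term from $D_zI_n(p)=nI_{n-1}(p(z,\cdot))$.

Throughout, $F\in\operatorname{dom}D$ and $\mathbb EF=0$. The operator $L^{-1}$ multiplies the $n$th term of the expansion by $-1/n$. Thus
$$u_z:=-D_zL^{-1}F=\sum_{n\ge1}\frac1{n!}I_{n-1}\big(T_nF(z,\cdot)\big),\qquad u\in L^2(\mathbb P\otimes\mu).\tag{1}$$

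Let $Z$ be standard normal, with density $\varphi$ and distribution function $\Phi$, and let $d_K(F,Z)=\sup_x|\mathbb P(F\le x)-\Phi(x)|$. Put $c=\sqrt{2\pi}/4$ and
$$S=\tfrac12(c+|F|)(DF)^2,\qquad J_x=(DF)\,D\mathbf 1(F>x)\ \ge 0,$$
$$A=\mathbb E|1-\langle DF,u\rangle|,\qquad B=\sup_x\mathbb E\langle J_x,|u|\rangle .$$

**Theorem.** *For every centred $F\in\operatorname{dom}D$,*
$$d_K(F,Z)\le A+\sup_x\mathbb E\big\langle\max\{S,J_x\},|u|\big\rangle.\tag{2}$$
*In particular, since $\max\{S,J_x\}\le S+J_x$,*
$$\begin{aligned}d_K(F,Z)\le{}&\mathbb E|1-\langle DF,-DL^{-1}F\rangle|+\frac{\sqrt{2\pi}}8\,\mathbb E\langle(DF)^2,|DL^{-1}F|\rangle\\&+\frac12\,\mathbb E\langle(DF)^2,|F\cdot DL^{-1}F|\rangle+\sup_x\mathbb E\langle(DF)\,D\mathbf 1(F>x),|DL^{-1}F|\rangle .\end{aligned}\tag{3}$$

Inequality (3) is the main theorem of Eichelsbacher and Thäle [2, Theorem 3.1].

### Previous work

Peccati, Solé, Taqqu and Utzet [8] introduced the Malliavin–Stein method on the Poisson space, for the Wasserstein distance. Schulte [9] obtained a Kolmogorov bound with one more term than (3) and larger constants.

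Eichelsbacher and Thäle proved (3) from three ingredients:

- the bounds on the Stein solution in [1, Lemma 2.3];
- the duality between $D$ and the Skorohod integral $\delta$;
- a case analysis of an integral of indicator functions.

Lachièze-Rey and Peccati [3, Proposition 3.1] isolated the analytic part as an approximate Taylor formula, with the same proof.

The shortest route I know to bounds of this type is that of Lachièze-Rey, Peccati and Yang [4, Theorem 1.12], based on an idea of Shao and Zhang [10]. It was developed further by Trauthwein [11] and by Trauthwein and Yukich [12]. It rests on the fact, again part of [1, Lemma 2.3], that $w\mapsto wf_x(w)$ is increasing, where $f_x$ is the Stein solution. It leads to a remainder of the form
$$\mathbb E\big\langle DF\cdot D\big(Ff_x(F)+\mathbf 1(F>x)\big),|u|\big\rangle .$$
Estimating this remainder gives either $d_K\le A+2B$, or (3) with its two middle constants doubled. Neither estimate implies (3). For the first, note that replacing $F$ by $\varepsilon F$ multiplies $B$ by $\varepsilon^2$, but multiplies the middle terms by $\varepsilon^3$ and $\varepsilon^4$.

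### What is new

The main contribution is the proof in Section 2. It is still Stein's method, with the usual test function. The simplification is that one convexity observation supplies both the derivative bounds that earlier proofs import and the treatment of the jump.

| Task | Proof in [2] | Proof here |
|---|---|---|
| Control of $f_x'$ and $wf_x(w)$ | Quoted from [1], where Gaussian tail estimates are used | Read off from convexity |
| $f_x\le\sqrt{2\pi}/4$ | Quoted from [1] | A disc lies inside a square |
| Jump of $f_x'$ | Cases according to the sign of $DF$ and the position of $x$ | The tangent-line inequality for $(w-x)^+$ |
| Covariance identity | $\delta D=-L$ and duality, which needs $f_x(F)\in\operatorname{dom}D$ | Orthogonality, which needs only that $f_x$ is bounded |

The proof also shows that the two remainders enter with opposite signs. This gives (2) and the sign-sensitive bound in Section 3, which to my knowledge are new.

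The individual ingredients are classical, including the integral formula for the Mills ratio and the comparison of a disc with a square. The convexity of $g$ below is equivalent to the monotonicity of $wf_x(w)$, and inequality (4) is the Shao–Zhang estimate in convex form. The upper bound on the smooth remainder is the one used in [2], and the covariance identity is the one used in [8]. All of these are proved below.

## 2. Proof of the theorem

A prime denotes the left derivative. For a function $k$, let
$$R_k(a,b)=k(b)-k(a)-k'(a)(b-a).$$
A convex function lies above its tangents, and $R_k(a,b)+R_k(b,a)=(b-a)(k'(b)-k'(a))$. Therefore
$$0\le R_k(a,b)\le(b-a)\big(k'(b)-k'(a)\big)\qquad\text{for convex }k.\tag{4}$$

**Step 1. The test function is a convex function minus a hinge.** The function
$$M(w)=\frac{\Phi(w)}{\varphi(w)}=\int_0^\infty\frac{\varphi(w-s)}{\varphi(w)}\,ds=\int_0^\infty e^{ws-s^2/2}\,ds$$
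is positive, increasing and convex, because each $w\mapsto e^{ws}$ is. The quotient rule gives $M'(w)=1+wM(w)$.

Fix $x\in\mathbb R$ and define
$$f(w)=\begin{cases}\Phi(-x)M(w),&w\le x,\\ \Phi(x)M(-w),&w\ge x,\end{cases}\qquad h(w)=(w-x)^+,\qquad g=f+h.$$
The two formulas for $f$ agree at $x$. Differentiating, with $h'(w)=\mathbf 1(w>x)$, gives for every $w$
$$f'(w)-wf(w)=\mathbf 1(w\le x)-\Phi(x),\qquad g'(w)=wf(w)+\Phi(-x).\tag{5}$$

The function $g$ is convex on each side of $x$, and $g'$ is continuous by (5). Hence **$g$ is convex on $\mathbb R$**. To the left of $x$ we have $g'=f'\ge0$, and to the right we have $g'=1+f'\le1$. Since $g'$ is nondecreasing, it follows that everywhere
$$0\le g'\le1,\qquad |f'|=|g'-h'|\le1.\tag{6}$$

The maximum of $f$ is $f(x)=\Phi(x)\Phi(-x)/\varphi(x)$. If $Z'$ is an independent copy of $Z$, then
$$4\Phi(x)\Phi(-x)=\mathbb P\big(\max\{|Z|,|Z'|\}>|x|\big)\le\mathbb P(Z^2+Z'^2>x^2)=e^{-x^2/2}.$$
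Thus $0<f\le c$.

**Step 2. The two remainders.** By (5), (6) and $0<f\le c$,
$$|g'(w)-g'(a)|=\big|(w-a)f(w)+a\,(f(w)-f(a))\big|\le(c+|a|)\,|w-a|.$$
Integrating from $a$ to $b$ gives $R_g(a,b)\le\frac12(c+|a|)(b-a)^2$.

From now on, evaluate $R_g$ and $R_h$ at $(a,b)=(F,F+D_zF)$. The last bound and (4) give
$$Df(F)=f'(F)\,DF+R_g-R_h,\qquad 0\le R_g\le S,\qquad 0\le R_h\le J_x.\tag{7}$$
By (4) and (6), each term of the identity in (7) is at most $|DF|$ in absolute value. Its product with $u$ is therefore $\mathbb P\otimes\mu$-integrable.

**Step 3. Integration against $u$.** Let $G=f(F)$. Since $D_zG$ is bounded, (P1) applies to it, and by definition $T_{n-1}(D_zG)=T_nG(z,\cdot)$. By (1) and orthogonality, for $\mu$-almost every $z$,
$$\mathbb E[(D_zG)\,u_z]=\sum_{n\ge1}\frac1{n!}\big\langle T_nG(z,\cdot),T_nF(z,\cdot)\big\rangle .$$
We may integrate term by term in $z$, because $\sum_n\|T_nG\|\,\|T_nF\|/n!<\infty$ by Cauchy–Schwarz. As $T_0F=0$, this yields
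$$\mathbb E\langle Df(F),u\rangle=\sum_{n\ge1}\frac1{n!}\langle T_nG,T_nF\rangle=\mathbb E[Ff(F)].$$
Combining this with (5) and (7), we obtain
$$\begin{aligned}\mathbb P(F\le x)-\Phi(x)&=\mathbb E\big[f'(F)-Ff(F)\big]\\&=\mathbb E\big[f'(F)\,(1-\langle DF,u\rangle)\big]+\mathbb E\langle R_h-R_g,u\rangle.\end{aligned}\tag{8}$$
Here $|f'|\le1$ by (6), and $|R_h-R_g|\le\max\{S,J_x\}$ by (7). Taking absolute values and the supremum over $x$ proves (2), and hence (3). $\qquad\blacksquare$

## 3. A two-term bound from the same identity

This section is not needed for the theorem. It shows that (8) also gives the two-term bound $A+2B$, in a sharper form.

Let $u^+$ and $u^-$ be the positive and negative parts of $u$, and put $B^\pm=\sup_y\mathbb E\langle J_y,u^\pm\rangle$.

**Corollary.** *For every centred $F\in\operatorname{dom}D$,*
$$d_K(F,Z)\le A+B^++B^-\le A+2B.$$
*If $u\ge0$ almost everywhere, or $u\le0$ almost everywhere, then $d_K(F,Z)\le A+B$. That is, (3) then holds with both middle terms deleted.*

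*Proof.* Let $k$ be $g$ or $h$. Then $k'$ is nondecreasing and left-continuous, with values in $[0,1]$. Its Stieltjes measure $\nu$ therefore has mass at most $1$, and
$$k'(b)-k'(a)=\int\big(\mathbf 1(b>y)-\mathbf 1(a>y)\big)\,\nu(dy).$$
By (4), $0\le R_k\le\int J_y\,\nu(dy)$. By Tonelli's theorem, both $\mathbb E\langle R_g,u\rangle$ and $\mathbb E\langle R_h,u\rangle$ lie in $[-B^-,B^+]$. They differ by at most $B^++B^-$, so (8) gives the first inequality.

Finally, $B^\pm\le B$, and one of $B^\pm$ vanishes when $u$ has constant sign. $\qquad\blacksquare$

The sign condition holds for increasing functionals, those with $DF\ge0$. Indeed, Mehler's formula gives $u_z=\int_0^1P_sD_zF\,ds$, where the $P_s$ are Markov operators [7, Section 3].

Without a sign condition, the middle terms of (3) cannot simply be deleted.

**Example.** Let $\mu$ have two atoms, of masses $1/200$ and $1/800$, and let $N_1,N_2$ be the corresponding Poisson counts. Put
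$$F=10N_1-20N_2-\tfrac1{40}.$$
Then $F$ is centred and lies in the first chaos, so $u=DF=(10,-20)$ and $A=0$. For every $y$,
$$\mathbb E\langle J_y,|u|\rangle=\tfrac12\,\mathbb P(F\le y<F+10)+\tfrac12\,\mathbb P(F-20\le y<F)\le\tfrac12,$$
because the two events are disjoint. On the other hand, $F\le-1/40$ whenever $N_1=0$. Hence
$$d_K(F,Z)\ge e^{-1/200}-\Phi(-1/40)>0.995-0.491>\tfrac12\ge A+B .$$
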